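# The DAG–Wishart integral formula characterizes its own shapes: a solution of the Letac–Massam problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-David, Li, Massam and Rajaratnam evaluated the Laplace transform of certain products of powers of principal minors on a Gaussian DAG model. We prove a converse for every DAG: among all products of real powers of principal minors, their identity holds only for the DAG–Wishart kernels of Markov equivalent DAGs. We prove the analogous result on the dual cone of every decomposable graph. This determines the Letac–Massam parameter sets $\mathcal A$ and $\mathcal B$ for all decomposable graphs.

## 1. Introduction

### Notation

Let $V$ be a set of $p$ vertices, $S_+$ the cone of positive definite $V\times V$ matrices, and $\langle x,y\rangle=\operatorname{tr}(xy)$. Write $A+j=A\cup\{j\}$ and $x_{j|B}=\det x_{B+j}/\det x_B$. Empty determinants equal 1.

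A *weight* is a real function $c$ on the nonempty subsets of $V$. Put
$$F_c(x)=\prod_A(\det x_A)^{c(A)}.$$
Let $\tau_{j|B}$ be the weight for which this product is $x_{j|B}$.

For a DAG $D$, write $\mathrm{fa}(i)=\mathrm{pa}(i)+i$ and $n_i=|\mathrm{pa}(i)|$. For $s\in\mathbb R^V$ put
$$c_{D,s}=\sum_i s_i\,\tau_{i|\mathrm{pa}(i)},\qquad 
\varphi_D(x)=\prod_i\frac{(\det x_{\mathrm{pa}(i)})^{(n_i+1)/2}}{(\det x_{\mathrm{fa}(i)})^{(n_i+2)/2}}.$$
The precision matrices of the Gaussian DAG model form the set
$$P_D=\Big\{\sum_i a_i(e_i-b_i)(e_i-b_i)^\top:\ a_i>0,\ b_i\in\mathbb R^{\mathrm{pa}(i)}\Big\}.$$
Let $\lambda_D$ be Lebesgue measure in the diagonal and edge entries of $y\in P_D$. By [1], $\lambda_D=\prod_i a_i^{n_i}\,da_i\,db_i$.

Write $E\sim D$ for Markov equivalence. It holds exactly when $E$ and $D$ have the same skeleton and immoralities [7]. It also holds exactly when they are joined by a sequence of reversals of *covered* edges, that is, edges $i\to j$ with $\mathrm{pa}(j)=\mathrm{fa}(i)$ [8]. In particular $P_D$, $\lambda_D$ and $\varphi_D$ depend only on the equivalence class.

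The perfect orientations (acyclic, without immoralities) of a decomposable graph $G$ form one class, for which we write $P_G$ and $\varphi_G$. The dual cone $Q_G$ of $P_G$ consists of the partial symmetric matrices on $G$ with positive definite clique blocks. It carries the measure $\mu_G=\varphi_G(x)\,dx$.

### Previous results

The main theorem of Ben-David, Li, Massam and Rajaratnam [1] concerns $c=c_{D,s}$. It gives
$$\int_{P_D}e^{-\langle u,y\rangle}F_c(y^{-1})\,\lambda_D(dy)=\Lambda\,F_c(u)\varphi_D(u)\qquad(u\in S_+),\tag{II}$$
with $\Lambda=\prod_i\pi^{n_i/2}\Gamma(n_i/2+1-s_i)$. The integral converges exactly when all $s_i<n_i/2+1$. The parameters of [1] are $U=2u$ and $\alpha_i=2n_i+4-2s_i$.

For a perfect orientation $D$ of $G$ and $c=c_{D,s}$, the Riesz integral of Andersson and Klein [3] is
$$\int_{Q_G}e^{-\langle x,y\rangle}F_c(x)\,\mu_G(dx)=\Lambda\,F_c(y^{-1})\qquad(y\in P_G),\tag{I}$$
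with $\Lambda=\prod_i\pi^{n_i/2}\Gamma(s_i-n_i/2)$. It converges exactly when all $s_i>n_i/2$.

Letac and Massam [2] asked which weights supported on cliques and separators satisfy (I) or (II). These weights correspond to the shape parameter sets $\mathcal A$ and $\mathcal B$ of their type I and type II Wishart laws.

- They determined both sets for homogeneous graphs and for the path on four vertices, and conjectured a general answer [2].
- Graczyk, Ishi, Mamane and Ochiai settled the type I problem for all paths [5]; see also [6].
- Ben-David and Rajaratnam [4] disproved both parts of the general conjecture. They used the two formulas above to construct additional solutions.

To my knowledge, no description of $\mathcal A$ or $\mathcal B$ for general decomposable graphs has been proved, nor any converse to (II) for general DAGs.

### New results

**Theorem 1.** Let $D$ be any DAG and $c$ any weight. Then (II) holds with a finite constant $\Lambda$ if and only if $c=c_{E,s}$ for some $E\sim D$ and some $s$ with $s_i<|\mathrm{pa}_E(i)|/2+1$ for all $i$.

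**Theorem 2.** Let $G$ be decomposable and let $c$ be supported on complete sets. Then (I) holds with a finite constant $\Lambda$ if and only if $c=c_{E,s}$ for some perfect orientation $E$ of $G$ and some $s$ with $s_i>|\mathrm{pa}_E(i)|/2$ for all $i$.

Let $C$ range over the cliques of $G$ and $S$ over its minimal separators, with multiplicities $\nu(S)$. Put
$$H_{\alpha,\beta}(x)=\prod_C(\det x_C)^{\alpha(C)}\prod_S(\det x_S)^{-\nu(S)\beta(S)}.$$
By the definitions in [2, §3.1], $(\alpha,\beta)\in\mathcal A$ means that $F_c=H_{\alpha,\beta}$ satisfies (I). Likewise $(\alpha,\beta)\in\mathcal B$ means that $F_c=H_{\alpha,\beta}/\varphi_G$ satisfies (II). Here we use that every element of $Q_G$ has a positive definite completion [2, Proposition 2.1]. The two theorems therefore give the following.

**Corollary 3 (the Letac–Massam problem).** For every decomposable graph, with $E$ ranging over its perfect orientations,
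$$\mathcal A=\bigcup_E\big\{(\alpha,\beta):H_{\alpha,\beta}=F_{c_{E,s}}\text{ for some }s\text{ with all }s_i>|\mathrm{pa}_E(i)|/2\big\},$$
$$\mathcal B=\bigcup_E\big\{(\alpha,\beta):H_{\alpha,\beta}=\varphi_GF_{c_{E,s}}\text{ for some }s\text{ with all }s_i<|\mathrm{pa}_E(i)|/2+1\big\}.$$

Identity (II) has the same weight on both sides. For posterior normalizing constants on decomposable models, this requirement can be dropped. In the next theorem $m$ is half the sample size.

**Theorem 4.** Let $G$ be decomposable, $c$ any weight, and $m\ge 2\sum_A|A||c(A)|$. Suppose that
$$u\longmapsto\int_{P_G}e^{-\langle u,y\rangle}(\det y)^mF_c(y^{-1})\,dy$$
is a constant times some product of real powers of principal minors of $u\in S_+$. Then $F_c(y^{-1})=F_{c_{E,s}}(y^{-1})$ on $P_G$ for some perfect orientation $E$ and some $s$.

### Method

We enlarge the set of solutions to a class that is closed under *shifting*, a weighted form of the Erdős–Ko–Rado compression [9]. Shifting reduces the problem to a vertex that lies in just one obstructing minor. A second-order expansion then removes that vertex.

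The comparison of Letac–Massam laws with DAG laws comes from [4]. The one-vertex change of variables below is standard and is used for paths in [6].

## 2. Preliminaries

### Terminal vertices

Let $N(v)$ be the set of neighbours of $v$, and $N[v]=N(v)+v$. Call $v$ *terminal* if it is a sink of some DAG equivalent to $D$. When a terminal vertex $v$ is fixed, we write
$$N=N(v),\quad n=|N|,\quad C=N[v],\quad V'=V\setminus\{v\},\quad D'=D-v.$$
Closed neighbourhoods in $D'$ are denoted $N'[w]$.

**Lemma 5.**

1. Let $v$ be terminal. Adding $v$ as a sink with parents $N$ to any DAG equivalent to $D'$ gives a DAG equivalent to $D$. A terminal vertex $w$ of $D'$ is terminal in $D$ if $w\notin N$ or if $N'[w]=N$.
2. Adjacent terminal vertices have the same closed neighbourhood.
3. Let $w$ be terminal and $E\sim D$. Let $k_1,\dots,k_\ell$ be the children of $w=k_0$ in $E$, in a topological order. Then $\mathrm{pa}_E(k_i)=\mathrm{fa}_E(k_{i-1})$ for $1\le i\le \ell$, and $\mathrm{fa}_E(k_\ell)=N[w]$.

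*Proof.* The immoralities involving a terminal vertex $v$ are exactly the triples $j\to v\leftarrow l$ with $j,l\in N(v)$ nonadjacent. This gives the first assertion of (1). For the second, start from a DAG equivalent to $D'$ in which $w$ is a sink, and add $v$. If $w\notin N$, it remains a sink. If $N'[w]=N$, reverse the covered edge $w\to v$.

For (2), a vertex $l\in N(v)\setminus N[w]$ would give an immorality $w\to v\leftarrow l$, so $w$ would never be a sink. The other inclusion is symmetric.

For (3), let $k$ be a child of $w$. It has no parent outside $N[w]$, since that would give an immorality containing $w\to k$. It is adjacent to every other $l\in N(w)$, since otherwise $k\to w\leftarrow l$ would be an immorality. So $\mathrm{pa}_E(k)$ consists of the vertices of $N[w]$ that precede $k$. ∎

Given a weight $c$, a *mark* of a terminal vertex $v$ is a set $A\ni v$ with $A\ne N[v]$ and $c(A)\ne0$. A terminal vertex with no marks is *free*. Call $c$ *triangular* if $c=c_{E,s}$ for some $E\sim D$ and some $s$. Every sink of $E$ is free for $c_{E,s}$.

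We use two operations at a terminal vertex $v$.

- *Deletion* gives the weight $c'(B)=c(B)+c(B+v)$ on $V'$. If $v$ is free, then $c=c'+c(C)\tau_{v|N}$.
- For $j\in N$, the *shift* $S_{vj}c$ moves the weight of each set containing $v$ but not $j$ to the set obtained by replacing $v$ with $j$. It is added to the weight already there.

### Coordinates

Fix a terminal vertex $v$. For $x\in S_+$ or $x\in Q_G$, let $x'$ be the restriction to $V'$, and put
$$\zeta=x_N^{-1}x_{Nv},\qquad \delta=x_{v|N}.$$
Each $y\in P_D$ can be written uniquely as
$$y=z+a(e_v-b)(e_v-b)^\top,\qquad z\in P_{D'},\ a>0,\ b\in\mathbb R^N.\tag{1}$$
The matrix $y^{-1}$ has $(x',\zeta,\delta)=(z^{-1},b,1/a)$, and $\det y=a\det z$. Moreover,
$$\langle x,y\rangle=\langle x',z\rangle+a\delta+a(\zeta-b)^\top x_N(\zeta-b),\tag{2}$$
$$\lambda_D(dy)=a^n\,da\,db\,\lambda_{D'}(dz),\qquad 
\varphi_D(x)=\delta^{-n/2-1}(\det x_N)^{-1/2}\varphi_{D'}(x').$$
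In the decomposable case, with $G'=G-v$, the coordinates $(x',\zeta,\delta)$ identify $Q_G$ with $Q_{G'}\times\mathbb R^N\times(0,\infty)$, and
$$\mu_G(dx)=\delta^{-n/2-1}(\det x_N)^{1/2}\,d\delta\,d\zeta\,\mu_{G'}(dx').\tag{3}$$

Suppose $v$ has exactly one mark, $B+v\subsetneq C$. Put
$$R=N\setminus B,\qquad r=|R|,\qquad \sigma=c(C),\qquad \eta=c(B+v).$$
Let $\Theta_x=x_N-x_{NB}x_B^{-1}x_{BN}$ and $q_x(\xi)=\xi^\top\Theta_x\xi$. This is a positive definite form in $\xi_R$, and
$$q_x(e_j)=x_{j|B}\ \ (j\in R),\qquad \Theta_xx_N^{-1}\Theta_x=\Theta_x,\qquad \operatorname{tr}(x_N^{-1}\Theta_x)=r.\tag{4}$$
Since $x_{v|B}=\delta+q_x(\zeta)$, we have
$$F_c(x)=F_{c'}(x')\,\delta^\sigma\,(\delta+q_x(\zeta))^\eta.\tag{5}$$
Formula (5) also covers a free $v$, with $B=N$ and $r=\eta=0$.

### Degenerations

Assume that all marks of $v$ lie in $C$. For $\xi\in\mathbb R^N$ and $t>0$, let the matrix $g$ send $e_v$ to $\xi+te_v$ and fix the other basis vectors. Put $\gamma x=g^\top xg$. In coordinates,
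$$\gamma:(x',\zeta,\delta)\mapsto(x',\ \xi+t\zeta,\ t^2\delta).$$
The adjoint $y\mapsto gyg^\top$ preserves $P_D$ and sends $(z,a,b)$ to $(z,t^2a,(b-\xi)/t)$.

Define $F^{\xi,t}$ by modifying $F_c$ as follows. For each $A\ni v$ not containing $\operatorname{supp}\xi$, replace $\det x_A$ by the Gram determinant, with respect to $x$, of the vectors $\xi+te_v$ and $e_i$ $(i\in A\setminus\{v\})$. Then
$$F^{\xi,t}=t^{-2d}\,F_c\circ\gamma,\qquad d=\sum_{A\supseteq\operatorname{supp}\xi+v}c(A).\tag{6}$$
The vectors stay linearly independent at $t=0$, so $F^{\xi,t}$ extends smoothly across $t=0$. We need two cases. For $\xi=e_j$,
$$F^{e_j,0}=F_{S_{vj}c}.\tag{7}$$
If $v$ has exactly one mark and $\xi_R\ne0$, then
$$F^{\xi,t}(x)=F_{c'}(x')\,\delta^\sigma\big(t^2\delta+q_x(\xi+t\zeta)\big)^\eta.\tag{8}$$

Call a function on $S_+$ *moderate* if its absolute value is at most a constant times $(\operatorname{tr}x+\operatorname{tr}x^{-1})^{M}$ for some $M$. A Gram determinant of $k$ independent vectors lies between constant multiples of $\lambda_{\min}(x)^k$ and $\lambda_{\max}(x)^k$. Hence $F^{\xi,t}$ and its first two $t$-derivatives are moderate, locally uniformly in $t$. In (8), the same holds for derivatives in $\xi$.

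## 3. The combinatorial argument

**Proposition 6.** Let $D$ range over all DAGs, or over all perfect DAGs. For each $D$, let $W(D)$ be a set of weights depending only on the equivalence class of $D$. Assume the following for every $c\in W(D)$ and every terminal $v$.

- **(A0)** Every mark of $v$ is contained in $C$.
- **(A1)** $S_{vj}c\in W(D)$ for all $j\in N$.
- **(A2)** If $v$ is free, then $c'\in W(D')$.
- **(A3)** Suppose that $v$ has exactly one mark $B+v$, and that all elements of $W(D')$ are triangular. Then for each $j\in R$:
  - (a) $c'+e\,\tau_{j|B}\in W(D')$ for two distinct real numbers $e$;
  - (b) if $j$ is terminal in $D'$, then $N\subseteq N'[j]$;
  - (c) if $R=\{j\}$, $N'[j]=N$, and $j$ is free for $c'$, then $c(N)=0$.

Then every element of every $W(D)$ is triangular.

*Proof.* We use induction on $|V|$, the empty case being trivial. If $c\in W(D)$ has a free vertex, then it is triangular by (A2), induction and Lemma 5(1).

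Suppose therefore that some element of $W(D)$ has no free vertex. Among all such elements $c$ and all terminal vertices $v$, choose a pair minimizing the number $m\ge1$ of marks of $v$.

**Step 1: $m=1$.**

Suppose $m\ge2$. Choose $j\in N$ lying in some but not all marks of $v$. The marks of $v$ for $S_{vj}c$ are its old marks containing $j$. By minimality, $S_{vj}c$ has a free vertex $w$. We claim:

> $(\ast)$ We have $w\in C\setminus\{v,j\}$ and $N[w]=C$. Every mark of $w$ for $c$ contains exactly one of $v,j$, and exchanging $v$ and $j$ in it negates its weight.

The shift changes only the weights of subsets of $C$ containing exactly one of $v,j$. Since $w$ was not free before the shift, $w\in C$. Lemma 5(2) gives $N[w]=C$. A mark containing both $v$ and $j$ survives the shift, so $w\ne v,j$. Every old mark of $w$ changes its weight, so it contains exactly one of $v,j$. Finally, for $w\in X\subseteq C\setminus\{v,j\}$, the new weight of $X+j$ is $c(X+j)+c(X+v)$, and this must vanish. This proves $(\ast)$.

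Thus the marks of $w$ form $m'$ pairs $X+v$, $X+j$. Each $X+v$ is a mark of $v$ omitting $j$, so $1\le m'<m$. Both $S_{wv}c$ and $S_{wj}c$ leave $w$ with $m'$ marks. By minimality they have free vertices, say $w_1$ and $w_2$. The proof of $(\ast)$ applies with $(v,j,w)$ replaced by $(w,v,w_1)$ or by $(w,j,w_2)$.

Suppose $w_1\ne j$. Take a mark of $w_1$ containing $w$ but not $v$. It is also a mark of $w$, so it contains $j$. Replacing $j$ by $v$ gives a mark of $w_1$ containing both $w$ and $v$, a contradiction. Hence $w_1=j$. The same argument with $v$ and $j$ exchanged gives $w_2=v$.

Now take a mark $Y+w+v$ of $w$, where $Y\subseteq C\setminus\{v,w,j\}$. The three sign rules give
$$c(Y+w+v)=-c(Y+w+j)=c(Y+v+j)=-c(Y+v+w).$$
This is impossible, since a mark has nonzero weight. So $m=1$.

**Step 2: consequences of a single mark.**

From now on we use only that $c\in W(D)$ has no free vertex and that $v$ has exactly one mark $B+v$. For $j\in R$ and $e\in\mathbb R$, the weights $c$ and $c'+e\tau_{j|B}$ agree on all sets not contained in $C$. By Lemma 5(1),
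$$\text{every free vertex of }c'+e\tau_{j|B}\text{ in }D'\text{ lies in }N.\tag{9}$$

*Claim A. For each $j\in R$, either some vertex of $R\setminus\{j\}$ is free for $c'$, or $j$ is free for $c'$ and $N'[j]=B+j$.*

Let $c_1,c_2$ be the two weights in (A3a). By induction they are triangular, so they have free vertices $w_1,w_2$. These lie in $N$ by (9). If some $w_i$ lies in $R\setminus\{j\}$, it is also free for $c'$.

Otherwise $w_1,w_2\in B+j$. Since $c_1(B+j)\ne c_2(B+j)$, we may assume $c_1(B+j)\ne0$. Then $N'[w_1]=B+j$, and Lemma 5(2) gives $N'[w_2]=B+j$. If both vertices lay in $B$, we would have $c_1(B)=c_2(B)=0$, which is false. So one of them is $j$, and $j$ is then free for $c'$. This proves Claim A.

*Claim B. If $w\in R$ is free for $c'$ and $N'[w]=N$, then $w$ is terminal in $D$, $N[w]=C$, and the only possible mark of $w$ for $c$ is $N$.*

Terminality follows from Lemma 5(1). The only set containing $v$ and $w$ that can have nonzero weight is $C$. If $w\in A\subseteq V'$ and $A\ne N$, then $c(A)=c'(A)=0$. This proves Claim B.

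**Step 3: the case $|R|=1$.**

Let $R=\{j\}$. By Claim A, $j$ is free for $c'$ and $N'[j]=N$. By (A3c), $c(N)=0$. By Claim B, $j$ is free for $c$, a contradiction.

**Step 4: the case $|R|\ge2$.**

By Claim A, some $w\in R$ is free for $c'$. By (A3b), $N\subseteq N'[w]$.

If $N'[w]=N$, then by Claim B the vertex $w$ has exactly one mark for $c$, namely $N[w]\setminus\{v\}$. Step 3, applied to $(c,w)$, rules this out. Hence $N\subsetneq N'[w]$.

By (A3a) and induction,
$$c'+e\tau_{w|B}=c_{E,s}$$
for some $e\ne0$ and $E\sim D'$. For this weight, the only mark of $w$ is $B+w$.

Let $k_0=w,k_1,\dots,k_\ell$ be as in Lemma 5(3). The families and parent sets of $E$ containing $w$ are the sets $\mathrm{fa}_E(k_i)$. For $i<\ell$, the weight of $\mathrm{fa}_E(k_i)$ is $s_{k_i}-s_{k_{i+1}}$. Therefore, for some $h<\ell$,
$$B+w=\mathrm{fa}_E(k_h),\qquad s_{k_{h+1}}=\dots=s_{k_\ell}.$$
The edges $k_i\to k_{i+1}$ are covered. By reversing such edges with $i>h$, we can permute $k_{h+1},\dots,k_\ell$ arbitrarily without changing $c_{E,s}$. These vertices include the nonempty set $N'[w]\setminus N$, so we may arrange that $k_\ell\notin N$.

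Now every vertex of $N$ is a parent of $k_\ell$. Any sink of $E$ is therefore a free vertex outside $N$. This contradicts (9). ∎

## 4. Proof of Theorem 1

The "if" part is the formula of [1], applied to $E$. For the converse we construct sets $W(D)$ satisfying Proposition 6.

For a polynomial $P$ on symmetric matrices, let $\widehat P$ be the constant-coefficient differential operator in $u$ with
$$\widehat P\,e^{-\langle u,y\rangle}=P(y)e^{-\langle u,y\rangle}.$$
Put
$$L_kF(u)=\int_{P_D}e^{-\langle u,y\rangle}(\det y)^kF(y^{-1})\,\lambda_D(dy).$$
For moderate $F$, this converges absolutely when $k$ is large. Indeed, $\det y\cdot\operatorname{tr}y^{-1}$ is a polynomial, and $\lambda_D$ has a finite Laplace transform on $S_+$.

For $\kappa\ne0$, call a smooth moderate function $F$ *$\kappa$-admissible* if:

- **(E1)** $\widehat P(F\varphi_D)=0$ for every polynomial $P$ vanishing on $P_D$;
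- **(E2)** $\widehat{\det}^{\,k}(F\varphi_D)=\kappa L_kF$ for all sufficiently large integers $k$.

Let $W(D)$ be the set of weights $c$ for which $F_c$ is $\kappa$-admissible for some $\kappa\neq 0$. This constant is unique, and we denote it by $\kappa(c)$. Differentiation under the integral shows that every solution of (II) lies in $W(D)$.

### Verification of (A0)

If $l\notin N[v]$, then $y_{vl}$ vanishes on $P_D$, and $\varphi_D$ does not involve $u_{vl}$. So (E1) gives
$$\partial F/\partial u_{vl}=0\quad\text{for every admissible }F.\tag{10}$$
For $F=F_c$ this reads
$$\sum_{A\supseteq\{v,l\}}c(A)\,\frac{\partial_{vl}\det u_A}{\det u_A}=0.$$
The denominators are pairwise nonproportional irreducible polynomials. Each $\partial_{vl}\det u_A$ is nonzero and has smaller degree than $\det u_A$. Hence all these $c(A)$ vanish.

### Verification of (A1)

Let $\tilde y=gyg^\top$. Then
$$\varphi_D\circ\gamma=t^{-n-2}\varphi_D,\qquad \det\tilde y=t^2\det y,\qquad \lambda_D(d\tilde y)=t^{n+2}\lambda_D(dy).$$
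Also $\widehat P(f\circ\gamma)=(\widehat{P_g}f)\circ\gamma$, where $P_g(y)=P(gyg^\top)$. It follows that $F\mapsto F\circ\gamma$ preserves (E1), and preserves (E2) for each $k$ with the same $\kappa$.

By (6), $F^{\xi,t}$ is $\kappa(c)$-admissible for $t>0$, with a threshold for $k$ independent of $\xi$ and $t$. The uniform moderate bounds allow dominated convergence. Hence
$$F^{\xi,0}\ \text{ and }\ \partial_t^2F^{\xi,t}\big|_{t=0}\ \text{ are }\kappa(c)\text{-admissible.}\tag{11}$$
Together with (7), this proves (A1).

### Two differential identities

Here $\delta,\zeta$ are the coordinates of $u$. Let $f(u')$ be a smooth scalar function and $M(u')$ a smooth symmetric $N\times N$ matrix function. Put $M^\flat=\frac12\operatorname{tr}(u_N^{-1}M)$ and
$$I_\rho f=\delta^{-\rho}(\det u_N)^{-1/2}f,\qquad 
K_\rho M=\delta^{-\rho}(\det u_N)^{-1/2}\,\zeta^\top M\zeta,$$
$$J_\rho M=(\rho-1)K_\rho M+I_{\rho-1}M^\flat.$$
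Let $y$ be given by (1), with $z$ an arbitrary symmetric matrix. For $\rho>1$ and a constant matrix $M_0$, formula (2) and Gaussian and gamma integration give
$$\begin{aligned}
\iint e^{-\langle u,y\rangle}a^{\rho+n/2-1}\,da\,db&=\pi^{n/2}\Gamma(\rho)\,I_\rho\big(e^{-\langle u',z\rangle}\big),\\
\iint e^{-\langle u,y\rangle}\,b^\top M_0b\;a^{\rho+n/2-1}\,da\,db&=\pi^{n/2}\Gamma(\rho-1)\,J_\rho\big(M_0e^{-\langle u',z\rangle}\big).
\end{aligned}\tag{12}$$

**Lemma 7.** Suppose polynomials $P,P'$ satisfy $P(y)=a^kP'(z)$ for all such $y$, where $k\ge1$. Write $(\rho)_k=\rho(\rho+1)\cdots(\rho+k-1)$. For every real $\rho$,
$$\widehat P\,I_\rho f=(\rho)_k\,I_{\rho+k}\widehat{P'}f,\qquad
\widehat P\,K_\rho M=(\rho)_{k-1}\Big[J_{\rho+k}\widehat{P'}M-I_{\rho+k-1}\widehat{P'}(M^\flat)\Big].$$

*Proof.* Let $\rho>1$ and apply $\widehat P$ to (12). For exponential $f$ and $M$, this gives the first identity and
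$$\widehat PJ_\rho M=(\rho-1)_kJ_{\rho+k}\widehat{P'}M.$$
At a fixed $u$, both sides of these identities depend linearly on a finite jet of $f$ or $M$. Jets of exponentials span all finite jets, so the identities hold for all smooth functions.

Substituting the definition of $J_\rho$ and dividing by $\rho-1$ gives the formula for $K_\rho$. After multiplication by $\delta^\rho$, both claimed identities are polynomial in $\rho$. They therefore hold for all $\rho$. ∎

We apply the lemma to two kinds of pairs.

- *Determinant pairs:* $P=\det^k$ and $P'=\det^k$.
- *Vanishing pairs:* $P'$ is homogeneous of degree $k$ and vanishes on $P_{D'}$, and $P(y)=P'(y_{vv}y_{V'}-y_{V'v}y_{vV'})$. Then $P$ vanishes on $P_D$.

Since $P_{D'}$ is a cone, homogeneous polynomials suffice to test (E1) for $D'$. Below, $\varphi'=\varphi_{D'}$, the operator $L_k'$ belongs to $D'$, and
$$\sigma=c(C),\qquad \rho=n/2+1-\sigma.$$

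### Verification of (A2)

Suppose $f>0$ is smooth and moderate, and $\delta^\sigma f(x')$ is $\kappa$-admissible. Its product with $\varphi_D$ is $I_\rho(f\varphi')$. By Lemma 7 and (12), condition (E2) becomes
$$(\rho)_k\,\widehat{\det}^{\,k}(f\varphi')=\kappa\pi^{n/2}\Gamma(\rho+k)\,L_k'f.$$
The right side is nonzero for all large $k$, so $\rho\notin\{0,-1,-2,\dots\}$. Vanishing pairs then give (E1) for $f$. Thus
$$f\text{ is }\kappa'\text{-admissible for }D',\qquad \kappa'=\kappa\pi^{n/2}\Gamma(n/2+1-\sigma).\tag{13}$$
For a free $v$, take $f=F_{c'}$. This proves (A2).

### Verification of (A3)

Let $\kappa=\kappa(c)$. For $\xi_R\ne0$, define the following functions of $x'$:
$$f_\xi=F_{c'}\,q_x(\xi)^\eta,\qquad h_\xi=\eta F_{c'}\,q_x(\xi)^{\eta-1},\qquad M_\xi=\tfrac12\nabla_\xi^2f_\xi.$$
By (8), (11) and (13), $f_\xi$ is $\kappa'$-admissible, where $\kappa'$ and the threshold for $k$ do not depend on $\xi$. Differentiating in $\xi$ shows that every entry of $M_\xi$ is $\kappa'$-admissible. Explicitly,
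$$M_\xi=h_\xi\Big(\Theta_x+2(\eta-1)\frac{\Theta_x\xi\xi^\top\Theta_x}{q_x(\xi)}\Big),$$
so (4) gives $M_\xi^\flat=(r/2+\eta-1)h_\xi$.

The coefficient of $t^2$ in (8) is
$$\Phi=\delta^{\sigma+1}h_\xi+\delta^\sigma\zeta^\top M_\xi\zeta.$$
It is $\kappa$-admissible by (11), and $\Phi\varphi_D=I_{\rho-1}(h_\xi\varphi')+K_\rho(M_\xi\varphi')$. Put
$$\vartheta=\rho-r/2-\eta=|B|/2+1-\sigma-\eta.$$
Lemma 7 gives
$$\widehat P(\Phi\varphi_D)=(\rho)_{k-1}\Big[\vartheta\,I_{\rho+k-1}\widehat{P'}(h_\xi\varphi')+J_{\rho+k}\widehat{P'}(M_\xi\varphi')\Big].\tag{14}$$
On the other hand, (12) gives, for large $k$,
$$\kappa L_k\Phi=\kappa'(\rho)_{k-1}\Big[I_{\rho+k-1}L_k'h_\xi+J_{\rho+k}L_k'M_\xi\Big].$$
For a determinant pair these two expressions are equal. Their $J$ terms cancel because $M_\xi$ is $\kappa'$-admissible. Hence
$$\vartheta\,\widehat{\det}^{\,k}(h_\xi\varphi')=\kappa'L_k'h_\xi.$$
The function $h_\xi$ is nonzero and has constant sign, so $\vartheta\ne0$. For a vanishing pair, the left side and the $J$ term of (14) are zero, so $h_\xi$ satisfies (E1). Therefore $h_\xi$ is $(\kappa'/\vartheta)$-admissible.

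**(a)** Taking $\xi=e_j$ gives $c'+e\tau_{j|B}\in W(D')$ for $e=\eta$ and $e=\eta-1$. Moreover,
$$\frac{\kappa(c'+\eta\tau_{j|B})}{\kappa(c'+(\eta-1)\tau_{j|B})}=\vartheta.\tag{15}$$

**(b)** Suppose $j\in R$ is terminal in $D'$ and $l\in N\setminus N'[j]$. By (10), neither $f_\xi$ nor $h_\xi$ depends on $x_{jl}$. Hence neither does $q_x(\xi)=\eta f_\xi/h_\xi$. This is false for $\xi=e_j$ if $l\in B$, and for $\xi=e_j+e_l$ if $l\in R$.

**(c)** Under the hypotheses of (c), $j$ is free for both weights in (15), and deleting $j$ gives the same weight in both cases. By (13) at $j$, the ratio in (15) equals
$$\frac{\Gamma(|B|/2+2-c'(N)-\eta)}{\Gamma(|B|/2+1-c'(N)-\eta)}=|B|/2+1-c'(N)-\eta.$$
Thus $c'(N)=\sigma$, which means $c(N)=0$.

Proposition 6 now shows that every solution of (II) is $c_{E,s}$ for some $E\sim D$. The convergence criterion of [1] gives the inequalities on $s$. ∎

## 5. Proof of Theorem 2

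The "if" part is the formula of [3]. For the converse, let $D$ be a perfect orientation of $G$. Let $W(D)$ consist of the weights $c$, supported on complete sets, for which there is a positive measure $\omega$ on $\overline{Q_G}$ with
$$\int e^{-\langle x,y\rangle}\omega(dx)=F_c(y^{-1})\quad(y\in P_G),\qquad \omega|_{Q_G}=\kappa F_c\,\mu_G,\quad \kappa>0.\tag{16}$$
Thus $\omega$ may have additional mass on the boundary. By uniqueness of Laplace transforms, $c$ determines $\omega$ and $\kappa=\kappa(c)$. Every solution of (I) lies in $W(D)$.

If $c\in W(D)$ is triangular, the integral in (I) converges by (16). The formula of [3] and uniqueness then show that $\omega$ has no boundary mass.

Conditions (A0) and (A3b) are immediate, because $c$ is supported on complete sets and $N$ is complete. Shifts and deletions preserve the support condition.

### Verification of (A1)

Take $\xi=e_j$. The linear map $\gamma$ preserves $Q_G$, and by (3) it preserves $\mu_G$. So the measure $t^{-2d}(\gamma^{-1})_*\omega$ has Laplace transform $F^{e_j,t}(y^{-1})$ and interior part $\kappa F^{e_j,t}\mu_G$.

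As $t\to0$, these transforms converge on the open cone $P_G$, and the interior densities converge locally uniformly. By (7) and the continuity theorem for Laplace transforms, the measures converge vaguely to a measure satisfying (16) for $S_{vj}c$.

### Deleting a vertex with at most one mark

Suppose $v$ has at most one mark, and use (5). Put
$$\chi=x_N^{1/2}\zeta,\qquad \Pi=x_N^{-1/2}\Theta_xx_N^{-1/2},\qquad \theta=\sigma-|B|/2.$$
By (4), $\Pi$ is an orthogonal projection of rank $r$. By (3),
$$e^{-x_{vv}}F_c(x)\,\mu_G(dx)=F_{c'}(x')\mu_{G'}(dx')\cdot e^{-\delta-|\chi|^2}\delta^{\sigma-n/2-1}(\delta+|\Pi\chi|^2)^\eta\,d\delta\,d\chi.\tag{17}$$
Taking $a=1$ and $b=0$ in (16) shows that the second factor has finite mass. In particular $\sigma>n/2$.

Without the term $(\delta+|\Pi\chi|^2)^\eta$, the normalized second factor makes $\delta$ and $|\Pi\chi|^2$ independent gamma variables with shapes $\sigma-n/2$ and $r/2$. Their sum has shape $\theta$ and is independent of their proportions. Inserting that term only changes the shape of the sum to $\theta+\eta$. Hence $\theta+\eta>0$, and the mass of the second factor is
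$$\Psi=\pi^{n/2}\,\Gamma(\sigma-n/2)\,\frac{\Gamma(\theta+\eta)}{\Gamma(\theta)}.$$
By rotational symmetry, its normalization satisfies
$$\mathbb E[\chi\chi^\top]=\tfrac12\big(I+(\eta/\theta)\Pi\big).\tag{18}$$

Next we show that $\omega$ gives no mass to
$$Z=\{x\in\overline{Q_G}:x'\in Q_{G'},\ \delta=0\}.$$
Fix $z\in P_{G'}$. By (2), (5) and (16),
$$\int_Z e^{-\langle x',z\rangle-a(\zeta-b)^\top x_N(\zeta-b)}\,\omega(dx)\le F_{c'}(z^{-1})\,a^{-\sigma}\big(a^{-1}+q_{z^{-1}}(b)\big)^\eta.$$
Multiply by $a^{n/2}$, integrate over $|b|<T$, and let $a\to\infty$. Since $q_{z^{-1}}(b)\asymp|b_R|^2$, the right side is
$$O\big(a^{n/2-\sigma}\log a+a^{-\theta-\eta}\big),$$
which tends to zero. On the left, the rescaled Gaussian integral tends to $\pi^{n/2}(\det x_N)^{-1/2}>0$ whenever $|\zeta|<T$. Fatou's lemma gives $\omega(Z\cap\{|\zeta|<T\})=0$. Since $T$ is arbitrary, $\omega(Z)=0$.

Let $\omega'$ be the image of $e^{-x_{vv}}\omega$ under $x\mapsto x'$. Its Laplace transform is $F_{c'}(z^{-1})$. By (17) and $\omega(Z)=0$, its interior part is $\kappa\Psi F_{c'}\mu_{G'}$. Therefore
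$$c'\in W(D'),\qquad \kappa(c')=\kappa(c)\Psi.\tag{19}$$
This proves (A2). It also gives the value $e=0$ in (A3a).

### Verification of the rest of (A3)

Under the hypotheses of (A3), $c'$ is triangular, so $\omega'$ has no boundary mass. Together with $\omega(Z)=0$, this gives $\omega=\kappa F_c\mu_G$.

In (16), take $a=1$ and $b=te_j$ with $j\in R$, and compare the coefficients of $t^2$. Differentiation under the integral is valid because $P_G$ is open. We obtain
$$\kappa\int e^{-\langle x',z\rangle-x_{vv}}(2x_{jv}^2-x_{jj})F_c(x)\,\mu_G(dx)=\eta\,F_{c'+\tau_{j|B}}(z^{-1}).$$
Since $x_{jv}=e_j^\top x_N^{1/2}\chi$, formula (18) gives
$$\mathbb E[2x_{jv}^2-x_{jj}]=(\eta/\theta)\,x_{j|B}.$$
Using (17) and dividing by $\eta\ne0$, we see that $c'+\tau_{j|B}$ satisfies (I) on $G'$, with
$$\frac{\kappa(c')}{\kappa(c'+\tau_{j|B})}=\theta=\sigma-|B|/2.\tag{20}$$
This gives the value $e=1$ in (A3a).

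Under the hypotheses of (A3c), $j$ is free for both weights in (20), and deleting it gives the same weight. By (19) at $j$, the ratio in (20) equals
$$\frac{\Gamma(c'(N)+1-|B|/2)}{\Gamma(c'(N)-|B|/2)}=c'(N)-|B|/2.$$
So $c'(N)=\sigma$, that is, $c(N)=0$.

Proposition 6 shows that every solution of (I) is triangular. The convergence criterion for the Riesz integral gives the inequalities on $s$. ∎

## 6. Proof of Theorem 4

Write the given integral as $\Lambda F_{\hat c}(u)\varphi_G(u)$ for a weight $\hat c$. It suffices to prove
$$F_{\hat c}(y^{-1})=(\det y)^mF_c(y^{-1})\qquad(y\in P_G).\tag{21}$$
Indeed, $\hat c$ then satisfies (II), so it is triangular by Theorem 1. Since $\det y=\prod_i a_i$, dividing by $(\det y)^m$ merely adds $m$ to each $s_i$.

Let $u^{-1}\in P_G$, and let $Y$ have density proportional to $e^{-\langle u,y\rangle}(\det y)^m$ on $P_G$. Fix a perfect orientation, so that $\det u=\prod_i u_{i|\mathrm{pa}(i)}$. The formula of [1] gives
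$$\mathcal R(u):=\frac{F_{\hat c}(u)(\det u)^m}{F_c(u)}=\mathrm{const}\cdot\mathbb E\,\frac{F_c(Y^{-1})}{F_c(u)}.$$

Put $T=\operatorname{tr}(uY)$ and $\Delta=\det(uY)$. By homogeneity, $T$ is gamma distributed with shape $pm+\dim P_G$. Integrating out the $b_i$ shows that $\Delta=\prod_i a_iu_{i|\mathrm{pa}(i)}$ is a product of independent gamma variables with shapes $m+1+n_i/2$. Neither law depends on $u$.

All eigenvalues of $uY$ lie in $[\Delta T^{1-p},T]$. Principal minors are monotone in the positive definite order. So, with $K=\sum_A|A||c(A)|$,
$$\Big|\log\frac{F_c(Y^{-1})}{F_c(u)}\Big|\le K\big(|\log\Delta|+p|\log T|\big).$$
Since $m\ge2K$, both $\mathbb E\,e^{2K|\log\Delta|}$ and $\mathbb E\,e^{2Kp|\log T|}$ are finite. The Cauchy–Schwarz and Jensen inequalities show that $\mathcal R(u)$ lies between two positive constants.

Now put $y=u^{-1}$. We have $\det u_A=\det y_{V\setminus A}/\det y$, and principal minors of $y\in P_G$ factor over connected components. Hence
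$$\mathcal R(y^{-1})=\prod_{B\text{ connected in }G}(\det y_B)^{d_B}$$
for some real numbers $d_B$. Suppose some $d_B\ne0$, and choose such a $B$ maximal under inclusion. Let $\mathcal L_B$ be the Laplacian of the subgraph induced on $B$, and take
$$y=(\mathcal L_B+\varepsilon I_B)\oplus I_{V\setminus B}\in P_G.$$
As $\varepsilon\to0$, the minor $\det y_{B'}$ has order $\varepsilon$ if $B'\supseteq B$, and has a positive limit otherwise. So $\mathcal R\asymp\varepsilon^{d_B}$, contradicting the two-sided bound. Thus $\mathcal R\equiv1$, which is (21). ∎
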